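\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\eps}{\varepsilon}

\title{Switching Paths: The Additive Error of\\ Planar Emulators is Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How accurately can an edge-weighted planar graph reproduce the distances of a string graph? Chang, Conroy, Tan and Zheng asked whether purely additive error $\mathrm{poly}\log n$ is achievable. We show that it is not: some $n$-vertex string graphs require error $\Omega(n^{1/7})$, even if the emulator only has to exclude a fixed minor. If stretch $1+\eps$ is also allowed, additive error $\Omega(\eps^{-1/3})$ is still necessary.

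A polynomial in $1/\eps$ is also sufficient. Every string graph, and every graph quasi-isometric to a planar graph, has a planar emulator with stretch $1+\eps$ and additive error $O(\eps^{-1}\log\eps^{-1})$.

Both proofs treat a graph as a family of paths and their intersections, following Chen and Tan.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns an approximate realization problem. If the metric of an unweighted graph $G$ is planar up to constant factors, how closely can a planar graph match it? An edge-weighted graph $H$ with $V(G)\subseteq V(H)$ is a \emph{$(1+\eps,\beta)$-emulator} of $G$ iff
\[
\dist_G(u,v)\le \dist_H(u,v)\le (1+\eps)\dist_G(u,v)+\beta\qquad\text{for all }u,v\in V(G).
\]
We call $G$ \emph{$K$-quasi-planar} iff there are an unweighted planar graph $P_0$ and a map $\varphi:V(G)\to V(P_0)$ with $\dist_G(u,v)/K-K\le\dist_{P_0}(\varphi(u),\varphi(v))\le K\dist_G(u,v)+K$ for all $u,v$. The main examples are \emph{string graphs}, the intersection graphs of path-connected regions in the plane. They are $O(1)$-quasi-planar, by a theorem of Davies \cite{Dav} and of Chang, Conroy, Tan and Zheng \cite{CCTZ}.

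Three lines of work lead to this problem. The first is distance sketching. It is shown in \cite{CCTZ} that $n$-vertex string graphs have planar $(1+\eps,O(\eps^{-4}\log^{17}n))$-emulators. That paper asks whether they have planar $(1,\mathrm{poly}\log n)$-emulators, and whether they have planar $(1+\eps,O(1))$-emulators.

The second is coarse graph theory. A quasi-isometry to a tree can be replaced by one with only additive error \cite{CDNRV,Kerr}, and the same holds for graphs of bounded path-width \cite{NSS}. Georgakopoulos asked for the planar analogue, and Nguyen, Scott and Seymour \cite{NSS} conjectured it for every class closed under contraction and subdivision. Davies, Hatzel and Hickingbotham \cite{DHH} refuted a stronger conjecture, about reweighting an arbitrary target graph. Their examples have large girth and chromatic number, and leave the planar case open.

The third is distance realization. The Monge property characterizes the distances between terminals on one face of a planar graph, both undirected \cite{HLST,CO} and directed \cite{CT}. In a string graph, two crossing paths can be switched at constant cost, so each Monge inequality holds up to a constant. Our problem asks how far these small defects can accumulate.

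\subsection{Our Results}

Our main result is that they can accumulate polynomially.

\begin{theorem}\label{thm:lower}
For all integers $t\ge5$ and $m\ge20$ there is a connected string graph $G$ on $O(t^4m^7)$ vertices, such that every $(1+\eps,\beta)$-emulator of $G$ with $\beta+10m^4\eps\le m/20$ contains $K_t$ as a minor. In particular, planar $(1,\beta)$-emulators of $n$-vertex string graphs require $\beta=\Omega(n^{1/7})$, and planar $(1+\eps,\beta)$-emulators require $\beta=\Omega(\eps^{-1/3})$.
\end{theorem}

For the last bound, take $t=5$ and $m=\lfloor(400\eps)^{-1/3}\rfloor$. The theorem places no restriction on the size of the emulator, and it rules out planar $(1,\mathrm{poly}\log n)$-emulators. A map with additive error $C$ becomes a $(1,2C)$-emulator after attaching pendant edges of length $C/2$. So the conjecture of \cite{NSS} fails by a polynomial margin for the connected graphs of any proper minor-closed class that is closed under subdivision and contains all planar graphs.

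We complement the lower bound by showing that the best additive error is $\eps^{-\Theta(1)}$.

\begin{theorem}\label{thm:upper}
For $0<\eps\le1/2$, every connected $K$-quasi-planar graph has a planar $(1+\eps,\beta)$-emulator with $\beta=O_K(\eps^{-1}\log\eps^{-1})$.
\end{theorem}

\textbf{Remark.} We do not determine the exponent, which lies between $1/3$ and $1$. Unlike the construction of \cite{CCTZ}, Theorem~\ref{thm:upper} comes with no linear size bound or running time.

\paragraph{Related Work.} Further special cases of additive quasi-isometry are treated in \cite{CV,PS}, and the planar question is restated as open in \cite{GV}. Paths and their intersections were used in \cite{LTZ} to build exact emulators of planar graphs.

\subsection{Technical Overview}

\subsubsection*{Many switches for the price of one path}

Our starting point is the inequality that Chen and Tan \cite{CT} prove for their good sequences. An $a$-$b$ path is switched successively with $u_i$-$v_i$ paths, $1\le i\le r$. This produces paths for the shifted pairs $(a,v_1),(u_1,v_2),\ldots,(u_r,b)$, of the same total length. Thus one auxiliary path is enough to shift arbitrarily many others.

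We apply this at the points of Elekes' point-line configuration \cite{Ele}, which has $\Theta(m^3)$ points, $\Theta(m^3)$ lines and $\Theta(m^4)$ incidences. Shifting slopes up and down in alternate columns converts the lines into zigzags. Lengths are convex in the slope, a familiar way to control shortest paths (see, e.g., \cite{CE}). We tune them so that both lines and zigzags would be shortest if turning were free. In the string graph, however, each turn costs a constant; the construction of \cite{DHH} also charges certain turns. So the zigzags are longer than the lines by $\Omega(m^4)$ in total. A planar emulator can switch for free, and must hide this difference in only $O(m^3)$ distances.

\subsubsection*{Repairing discs, and averaging them}

For Theorem~\ref{thm:upper}, we cut a drawing of $G$ at random into discs at scale $\Delta$, so that a shortest path is cut once per $\Omega(\Delta)$ steps on average. The boundary metric of each disc is nearly Monge. We repair it with error $O(\log\Delta)$, however many boundary points there are, and realize it exactly. This gives a random planar graph that is accurate for each pair in expectation.

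To obtain one graph we use a nest, in the sense of \cite{CT}: a graph formed by one designated curve per pair, with a vertex at each crossing. The constraints on its edge lengths are linear, so solutions can be averaged. We show that one nest serves all outcomes of the random cut.

\section{Preliminaries}

Graphs are finite and undirected, with nonnegative edge lengths. We write $|W|$ for the length of a walk $W$, and $[k]=\{1,\ldots,k\}$.

\paragraph{Switching.} We use the following form of the inequality from \cite{CT}.

\begin{observation}\label{obs:switch}
In a graph $H$, let $R$ be a $u_0$-$b$ walk and let $Q_i$ be a $u_i$-$v_i$ walk for $i\in[r]$. Suppose that for each $i$, every $u_{i-1}$-$b$ walk in $R\cup Q_1\cup\dots\cup Q_{i-1}$ meets $Q_i$. Then
\[
\sum_{i=1}^r\dist_H(u_{i-1},v_i)+\dist_H(u_r,b)\le |R|+\sum_{i=1}^r|Q_i|.
\]
\end{observation}
\begin{proof}
Put $R_0=R$. Given a $u_{i-1}$-$b$ walk $R_{i-1}$, exchange its suffix with that of $Q_i$ at a common vertex. This gives a $u_{i-1}$-$v_i$ walk and a $u_i$-$b$ walk $R_i$, and preserves the total length.
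\end{proof}

\paragraph{Monge metrics.} A pseudo-metric $D$ on a circularly ordered set is \emph{$\delta$-Monge} iff $D(t_1,t_3)+D(t_2,t_4)\ge D(t_1,t_4)+D(t_2,t_3)-\delta$ whenever $t_1,t_2,t_3,t_4$ appear in this order. It is \emph{Monge} iff it is $0$-Monge.

\paragraph{Known tools.} The following results are needed only for Theorem~\ref{thm:upper}.
\begin{itemize}
\item[(T1)] Every finite Monge metric is the distance metric of a graph embedded in a disc, with the terminals on the boundary in the given order \cite{HLST,CO}.
\item[(T2)] If every cut separating the terminals of a multigraph has at least $g$ edges, then there is a random tree that contains all terminals and uses each edge with probability at most $2/g$. Indeed, the cut relaxation of Steiner tree has integrality gap at most $2$ \cite{GW}, and the constant vector $1/g$ is feasible for it; now apply the minimax theorem.
\item[(T3)] For $g\ge1$, every unweighted planar graph has a random vertex partition into clusters that induce subgraphs of diameter at most $g$, such that each edge joins different clusters with probability $O(1/g)$ \cite{AGGNT}.
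\end{itemize}

\section{Preparation: Lines, Fences, and Routes}

Fix $t$ and $m$. Let $c(X)=1$ for $X\in[1,3)+4\mathbb Z$ and $c(X)=0$ otherwise. For an integer $a$, put
\[
w(a,X)=3m^3+2m\,a\,(a-c(X)).
\]
For $a\in[m]$ we have $3m^3\le w(a,X)\le5m^3$. A \emph{link} is a path with $\Lambda=20m^4$ edges, and its two endpoints are called \emph{nodes}.

\subsection{Graph structure: gadgets and the frame}

\paragraph{Gadgets.} A gadget is drawn in its own $(X,Y)$-coordinates, and has two kinds of paths.
\begin{itemize}
\item For $a\in[m]$ and $b\in[2m^2]$, it has the \emph{line} $Y=aX+b$, $0\le X\le2m$. The part of this line over each integer interval $[x,x+1]$ is divided into $w(a,x)$ equal edges. Distinct lines have distinct vertices, even when these are drawn at the same point. Each line $\ell$ has $|\ell|\le10m^4$.
\item For $x\in\{0,\ldots,2m\}$, it has the vertical \emph{fence} $x$. This has nodes $(x,y)$ for $y=0,\ldots,4m^2+1$, and consecutive nodes are joined by links. The top and bottom nodes lie on no line, and are called \emph{ends}.
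\end{itemize}
The $4m+2$ ends are circularly ordered around the gadget.

\paragraph{The frame.} Surround the gadget by a cylindrical grid, with four concentric cycles and a radial path from each end through all four. Choose four \emph{exits} among the nodes of the outermost cycle. Any four ends can be joined to the exits by disjoint paths of this grid. This follows from Menger's theorem, because any three vertices miss a cycle, the radial path of one of the four ends, and the radial path of an exit. By planarity, the paths join opposite ends to opposite exits.

Draw $K_t$ with $O(t^4)$ crossings, each between two edges. Replace each crossing by a surrounded gadget, attaching the four arcs to the four exits. Turn all remaining arcs and all edges of the cylindrical grids into links, which we call \emph{outer}. The union of all links is the \emph{frame}. It is drawn without crossings.

\paragraph{The string graph.} Represent each vertex of a line or of the frame by the union of its closed half-edges, and let $G$ be the intersection graph of these regions. So $G$ consists of the lines, the frame, and \emph{contact edges} between vertices whose regions share a crossing point. It is connected and has $O(t^4m^7)$ vertices.

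Lines meet the frame only at nodes, so the inner vertices of links have degree two in $G$. The \emph{body} of a gadget is the subgraph induced by its lines and the nodes lying on them. It has two properties.
\begin{itemize}
\item[(B1)] Each edge of the body changes $X$ by at most $1/(3m^3)$.
\item[(B2)] For an integer $x$, every contact edge in the strip $|X-x|\le1/(2m)$ joins two vertices drawn at the same point.
\end{itemize}
For (B2), note that two lines cross either at a node, or at horizontal distance at least $1/m$ from every fence.

\subsection{Distances along routes}

A \emph{straight route} is a function $\pi$ on $[0,2m]$ with constant slope $a_0\in[m]$; we give it the multiplier $\lambda=m(4a_0-1)$. A \emph{zigzag route} is a continuous function with slope $\pi'(X)=a_0+c(X)$, where $a_0\in\{0,\ldots,m\}$; we give it the multiplier $\lambda=m(4a_0+1)$. In both cases, for $a\in[m]$ and $k=a-\pi'(X)$, expanding gives
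\begin{equation}\label{eq:slack}
w(a,X)-w(\pi'(X),X)-\lambda k=m(2k^2\pm k)\ge m|k|.
\end{equation}
Put $\len_\pi(x,x')=\int_x^{x'}w(\pi'(X),X)\,dX$. For $\theta\in\{-1,0,1\}$, define
\[
\Phi_\theta(X,Y)=\len_\pi(0,X)+\lambda\,(Y-\pi(X))+\theta m\,|Y-\pi(X)|.
\]
Along a line of slope $a$, the derivative of $\Phi_\theta$ in $X$ is at most $w(a,X)$, by \eqref{eq:slack}. It is at least $3m^3-(\lambda+m)m\ge-w(a,X)$. So $\Phi_\theta$ varies by at most $1/2$ on each half-edge of a line, and hence by at most $1$ across each edge of the body.

\begin{observation}\label{obs:far}
In $G$, distinct nodes are at distance at least $3m$, and distinct fences are at distance at least $3m^3$.
\end{observation}
\begin{proof}
A path between nodes either contains a whole link or stays in a body. In a body, apply (B1) to nodes on different fences. To nodes on one fence, apply $\Phi_0$ for a straight route, which has $\lambda\ge3m$.
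\end{proof}

The next two claims say that lines are shortest paths by a margin, and that zigzags pay for their turns.

\begin{claim}\label{clm:straight}
Let $\ell$ be a line with endpoints $s,s'$. Then $\dist_G(s,s')=|\ell|$. If a frame vertex $z$ has $\dist_G(s,z)+\dist_G(z,s')\le|\ell|+\eta$ with $\eta<2m$, then $z$ is within distance $\eta/2$ of a node on $\ell$.
\end{claim}
\begin{proof}
Let $\pi$ be the straight route along $\ell$. The first statement follows from $\Phi_0$ and $|\ell|<\Lambda$. For the second, the shortest paths from $s$ and $s'$ to $z$ have total length less than $\Lambda$, so together they cover no link. Hence they both stay in the body up to the same node $p=(x,y)$, and continue from $p$ to $z$ inside a link (possibly $z=p$). Now
\[
\dist_G(s,p)+\dist_G(p,s')\ge\Phi_1(p)+|\ell|-\Phi_{-1}(p)=|\ell|+2m|y-\pi(x)|.
\]
As $y-\pi(x)$ is an integer, it is zero. It also follows that $2\dist_G(p,z)\le\eta$.
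\end{proof}

\begin{claim}\label{clm:zigzag}
Let $\pi$ be a zigzag route, and let $x<x'$ be integers with $\tau$ odd integers strictly between them. Every path in the body from a vertex at $(x,\pi(x))$ to a vertex at $(x',\pi(x'))$ has length at least $\len_\pi(x,x')+\tau/4$.
\end{claim}
\begin{proof}
Define the slack of a step as $1$ minus the increase of $\Phi_0$. Slacks are nonnegative, and the length of the path is $\len_\pi(x,x')$ plus its total slack.

Let $j$ be odd with $x<j<x'$. By (B1), some subpath within the strip $|X-j|\le1/(2m)$ goes from $X\le j-1/(4m)$ to $X\ge j+1/(4m)$. If it uses a contact edge, that edge has slack $1$ by (B2). Otherwise it follows a single line. Since $\pi'$ changes at $j$, the slope of this line differs from $\pi'$ on at least one side of $j$. There \eqref{eq:slack} gives slack at least $m\cdot1/(4m)$. The strips are disjoint, so these contributions add up.
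\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:lower}}

Let $H$ be an emulator as in Theorem~\ref{thm:lower}, and put $A=m/20\ge1$. Then $\dist_H\ge\dist_G$ for all pairs, and $\dist_H\le\dist_G+A$ for pairs at $G$-distance at most $10m^4$.

\subsection{Traces and crosses}

Fix a shortest path of $H$ between the endpoints of each edge of $G$. The \emph{trace} of a path of $G$ is the concatenation of these paths along it. Every vertex of the trace is within $H$-distance $(1+A)/2\le A$ of a vertex of the original path.

A walk of $H$ between ends $e,e'$ of a gadget is \emph{inner} iff it stays within $H$-distance $\Lambda$ of the gadget, and avoids the trace of every outer link incident to neither $e$ nor $e'$. A \emph{cross} is a pair of disjoint inner walks, from $e_1$ to $e_3$ and from $e_2$ to $e_4$, where $e_1,e_2,e_3,e_4$ are ends in circular order.

\begin{lemma}\label{lem:cross}
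Every gadget has a cross.
\end{lemma}

\subsubsection*{Proof of Theorem~\ref{thm:lower} using Lemma~\ref{lem:cross}}

In each gadget choose a cross, and join its four ends to the exits by disjoint paths of the cylindrical grid. Each edge $f$ of $K_t$ now gives a walk $W_f$ of $H$. It follows traces of outer links, and uses one walk of the cross in each gadget on its way.

The links used for different edges share no nodes, except for the vertices of $K_t$. Disjoint links have disjoint traces, by Observation~\ref{obs:far}. If two links share a vertex $z$ of $K_t$, a common vertex of their traces is within $A$ of a link vertex at $G$-distance at most $2A$ from $z$. So it is within $H$-distance $4A$ of $z$. The inner walks in $W_f$ avoid the traces used by other edges, by definition. Inner walks of different gadgets are disjoint, as gadgets are at least $8\Lambda$ apart.

Consider the balls of radius $4A$ in $H$ around the vertices of $K_t$. They are connected and disjoint. Each $W_f$ meets only the balls around the endpoints of $f$, and different walks $W_f$ are disjoint outside the balls. Hence $H$ has a $K_t$ minor. \qed

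\subsection{Proof of Lemma~\ref{lem:cross}}

Suppose that some gadget has no cross. For each of its lines $\ell$, let $Q_\ell$ be a shortest path of $H$ between the endpoints of $\ell$, so $|Q_\ell|\le|\ell|+A$.

Let $\mathcal P$ be the set of nodes that lie on an odd fence and on at least one line; then $|\mathcal P|\le4m^3$. For $p\in\mathcal P$, the \emph{markers} $p^+$ and $p^-$ are the fence vertices $m$ edges above and below $p$. Let $R_p$ be a shortest $p^+$-$p^-$ path of $H$, so $|R_p|\le2m+A$.

\paragraph{Tails.} Let $S$ be a subpath of a fence that runs from a marker, or from a node on a line, to an end. A \emph{tail along $S$} is a walk of $H$ that finishes at this end and stays within $H$-distance $4A$ of $S$. Tails have three properties.
\begin{itemize}
\item[(a)] Tails along $S$ and $S'$ are disjoint if $\dist_G(S,S')\ge m$, because $8A<m$.
\item[(b)] A tail along $S$ avoids $Q_\ell$ if $S$ is at $G$-distance at least $m$ from every node on $\ell$. This is Claim~\ref{clm:straight} with $\eta=9A$.
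\item[(c)] A tail along a fence not containing $p$ avoids $R_p$, because $2m+5A<3m^3$.
\end{itemize}
Outer links are at distance at least $\Lambda-m$ from all markers and all nodes on lines. So the same estimates show that the paths $Q_\ell$ and $R_p$ avoid their traces. A tail can meet the trace of an outer link only if that link is incident to its end. Thus a walk in the union of the paths $Q_\ell$ and $R_p$, extended by a tail on each side, is inner. The trace of a whole fence is also inner.

\paragraph{Cutting the shortest paths.} We choose, for each line $\ell$ and each even $x$, a vertex $q_{\ell,x}$ of $Q_\ell$ within $H$-distance $4A$ of the node where $\ell$ meets fence $x$. For $x=0$ and $x=2m$, take the endpoints of $Q_\ell$.

For other $x$, extend $Q_\ell$ by tails going up fences $0$ and $2m$. The extended walk meets the trace of fence $x$, since otherwise the two would form a cross. The tails avoid that trace, so $Q_\ell$ itself meets it, at a vertex $q_{\ell,x}$. This vertex is within $A$ of a vertex $z$ of fence $x$. By Claim~\ref{clm:straight} with $\eta=3A$, the vertex $z$ is within $G$-distance $3A/2$ of a node on $\ell$. That node is on fence $x$ by Observation~\ref{obs:far}, and its $H$-distance from $q_{\ell,x}$ is at most $7A/2$.

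The distance from the start of $Q_\ell$ to $q_{\ell,x}$ is within $6A$ of the length of $\ell$ over $[0,x]$. So the vertices $q_{\ell,x}$ appear on $Q_\ell$ in order of $x$.

\paragraph{Switching at a node.} Let $p=(x,y)\in\mathcal P$, and suppose first that $x\equiv1\pmod4$. The lines $\ell_1,\ldots,\ell_r$ through $p$ have consecutive integer slopes $a_1<\dots<a_r$. Put $u_i=q_{\ell_i,x-1}$ and $v_i=q_{\ell_i,x+1}$, and let $Q_i$ be the subpath of $Q_{\ell_i}$ between them. Put $u_0=p^+$ and $b=p^-$.

\begin{claim}
Every $u_{i-1}$-$b$ walk $W$ in $R_p\cup Q_1\cup\dots\cup Q_{i-1}$ meets $Q_i$.
\end{claim}
\begin{proof}
Extend $Q_i$ by a tail going down fence $x-1$ from height $y-a_i$, and a tail going up fence $x+1$ from height $y+a_i$. Each is a shortest path to the nearby node, followed by a trace. Extend $W$ by a tail going down fence $x$ from $p^-$. At its other end, add a tail going up fence $x-1$ from height $y-a_{i-1}$ if $i>1$, or up fence $x$ from $p^+$ if $i=1$.

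The extension of $Q_i$ joins the bottom of fence $x-1$ to the top of fence $x+1$. The extension of $W$ joins the top of fence $x-1$ or $x$ to the bottom of fence $x$. These pairs of ends alternate around the gadget, so the two extensions meet.

By (a) and Observation~\ref{obs:far}, the tails of $W$ avoid the tails of $Q_i$. By (b), they avoid $Q_i$. For $j<i$, line $\ell_j$ meets fence $x-1$ above height $y-a_i$, and fence $x+1$ below height $y+a_i$. So the tails of $Q_i$ avoid $Q_j$ by (b), and they avoid $R_p$ by (c). The only remaining possibility is that $W$ meets $Q_i$.
\end{proof}

If $x\equiv3\pmod4$, list the lines by decreasing slope, put $u_0=p^-$ and $b=p^+$, and exchange up and down in the proof. In both cases, Observation~\ref{obs:switch} gives
\begin{equation}\label{eq:node}
\sum_{i=1}^r\dist_H(u_{i-1},v_i)+\dist_H(u_r,b)\le|R_p|+\sum_{i=1}^r|Q_i|.
\end{equation}

\paragraph{Summing over the nodes.} Add \eqref{eq:node} over all $p\in\mathcal P$. The subpaths $Q_i$ partition the $2m^3$ paths $Q_\ell$. So the sum of the right sides is at most
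\begin{equation}\label{eq:up}
\sum_\ell|\ell|+2m|\mathcal P|+(2m^3+|\mathcal P|)A.
\end{equation}

On the left sides, each $q_{\ell,x}$ with $0<x<2m$ finishes one term and starts another. So the terms form chains, each running between two vertices that are markers or endpoints of lines. Every marker is an extremity of exactly one chain.

Associate to $u_i$ the part of $\ell_i$ over $[x-1,x]$, and to $v_i$ the part over $[x,x+1]$. The parts associated with a chain form a continuous curve. Its slope rises by one at each interior $x\equiv1\pmod4$ and falls by one at each interior $x\equiv3\pmod4$, so it is a piece of a zigzag route. These curves use every part of every line exactly once. They turn $r-1$ times at a node with $r$ lines. Each line meets $m$ odd fences, so there are $2m^4-|\mathcal P|$ turns in all.

The terms of a chain add up to at least the $G$-distance between its extremities. We claim that this is at least the length of its route, plus $1/4$ per turn, plus $m$ per marker. This quantity is less than $\Lambda-m$. A path shorter than $\Lambda-m$ must join each marker to its own node, using $m$ edges, and otherwise stay in the body. So Claim~\ref{clm:zigzag} applies, and the sum of the left sides is at least
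\[
\sum_\ell|\ell|+2m|\mathcal P|+(2m^4-|\mathcal P|)/4.
\]
Comparing with \eqref{eq:up} gives $m^4/2-m^3\le6m^3A=3m^4/10$, which is false for $m\ge20$. \qed

\section{Repairing and Averaging Monge Metrics}

This section proves the two lemmas behind Theorem~\ref{thm:upper}.

\subsection{Repairing a nearly Monge metric}

\begin{lemma}\label{lem:repair}
If $D$ is a finite $\delta$-Monge pseudo-metric with $\delta>0$ and values at most $\Delta$, then there is a Monge metric $D^*$ with $D\le D^*\le D+O(\delta\log(2+\Delta/\delta))$.
\end{lemma}

By scaling, assume that $\delta=2\le\Delta$. Name the points $0,1,\ldots,k$ in circular order. For a signed weighting $\mu$ of the intervals $[p,q]\subseteq[k]$, let $\hat\mu(i,j)$ be the total weight of the intervals containing $[i,j]$; it is zero if $i=0$ or $j=k+1$. A \emph{box} $I\times J$ is the set of intervals with $p\in I$ and $q\in J$, where $I,J$ are intervals with $\max I\le\min J$.

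Let $\mu$ be the weighting with $\hat\mu(i,j)=\frac12(D(0,i)+D(0,j)-D(i,j))\in[0,\Delta]$. Reading $k+1$ as the point $0$, every box satisfies
\[
\mu\big((i,i']\times[j,j')\big)=\tfrac12\big(D(i,j)+D(i',j')-D(i',j)-D(i,j')\big)\ge-1.
\]
It suffices to find $\nu\ge0$ with $|\hat\nu-\hat\mu|=O(\log\Delta)$. Indeed, the $\nu$-weight of the intervals containing exactly one of two points is then a Monge pseudo-metric within $O(\log\Delta)$ of $D$. Adding a suitable $O(\log\Delta)$ to all distances between distinct points gives $D^*$.

We first allow the error to depend on the number of points.

\begin{claim}\label{clm:logk}
If a weighting $\mu'$ of the intervals of $[k]$ gives every box weight at least $-2$, then there is $\nu\ge0$ with $|\hat\nu-\hat\mu'|=O(\log(k+1))$.
\end{claim}
\begin{proof}
Extend $\mu'$ to a $k\times k$ array, with a large number in each position $(q+1,q)$ and zeros in the other positions below the diagonal. Now every rectangle has sum at least $-2$. For $0\le i\le k$ and $j\in[k+1]$, let $x_i(j)$ be the sum over $p\le i$ and $q\ge j$. We construct functions $y_i$ close to $x_i$, such that $y_{i'}-y_i$ is nonincreasing whenever $i<i'$.

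Start with $y_0=0$ and $y_k(j)=\max_{j'\ge j}x_k(j')$, which have error at most $2$. Given $y_a,y_b$ with error at most $e$, insert a row $a<i<b$ by McShane's extension formula:
\[
h(j,j')=\max\{y_a(j')-y_a(j),\ y_b(j')-y_b(j)\},\qquad y_i(j')=\min_j\big(x_i(j)+h(j,j')\big)+e+1.
\]
The function $h$ obeys the triangle inequality, so $y_i(j')-y_i(j)\le h(j,j')$. The maximum in $h$ is attained by row $a$ when $j<j'$, and by row $b$ when $j>j'$. Hence $y_i-y_a$ and $y_b-y_i$ are nonincreasing. Comparing $x_i$ with $x_a$ and $x_b$ in the same two cases gives $x_i(j')-x_i(j)\le h(j,j')+2e+2$. So $|y_i-x_i|\le e+1$.

Inserting the rows by repeated bisection gives error $O(\log(k+1))$. For $p\le q$, put $\nu([p,q])=(y_p-y_{p-1})(q)-(y_p-y_{p-1})(q+1)\ge0$. Then $\hat\nu(i,j)=y_i(j)-y_i(k+1)$, while $\hat\mu'(i,j)=x_i(j)-x_i(k+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
We build a tree of intervals, with root $[k]$ and singleton leaves. On an interval $I=[a,b]$ with $a<b$, the functions $x\mapsto\hat\mu(a-1,x)$ and $x\mapsto\hat\mu(x,b+1)$ are monotone up to error $1$, with values in $[0,\Delta]$. So we can split $I$ into at least $2$ and at most $O(\Delta)$ children, on each of which both functions vary by $O(1)$. The \emph{atoms} of $I$ are its grandchildren and its singleton children; a leaf is its own atom. There are $O(\Delta^2)$ atoms.

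Let $\mu^I$ be the restriction of $\mu$ to the intervals that lie in $I$ but in no child of $I$. We record three facts.
\begin{itemize}
\item[(i)] \emph{For a child $J$ of $I=[a,b]$, the sum of $\hat\mu^{I'}(i,j)$ over the proper ancestors $I'$ of $I$ varies by $O(1)$ over $i\le j$ in $J$.} This sum equals $\hat\mu(a-1,j)+\hat\mu(i,b+1)-\hat\mu(a-1,b+1)$.

\item[(ii)] \emph{Every box has $\mu^I$-weight at least $-2$. Also, $\sum_I\hat\mu^I(i,j)\ge-2$ along any downward path of tree intervals containing $[i,j]$.} Each of these quantities is the $\mu$-weight of at most two disjoint boxes.

\item[(iii)] \emph{Up to $O(1)$, the value $\hat\mu^I(i,j)$ depends only on the atoms containing $i$ and $j$.} Let $I=[a,b]$, and move $i$ within an atom of a child $[a',b']$. The change is the weight of a box $S\times[\max(j,b'+1),b]$, with $S$ inside the atom. Together with at most two other boxes, it makes up $S\times[b'+1,k]$. That box has weight $O(1)$ by the way $[a',b']$ was split, and every box has weight at least $-1$. Moving $j$ is symmetric.
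\end{itemize}

Restrict $\hat\mu^I$ to one representative per atom. By (ii), Claim~\ref{clm:logk} applies to the resulting weighting. Expanding representatives back to atoms and using (iii), we obtain $\nu^I\ge0$, supported on unions of atoms of $I$, with $|\hat\nu^I-\hat\mu^I|\le E=O(\log\Delta)$.

Replace $\hat\nu^I$ by $\max(\hat\nu^I-E-2,0)$. This still comes from a nonnegative weighting, because a convex nondecreasing function preserves the nonnegativity of the mixed differences of a monotone array. Now $|\hat\nu^I-\hat\mu^I|=O(E)$, and $\hat\nu^I\le\hat\mu^I-2$ wherever $\hat\nu^I>0$. Consequently, along any downward path of tree intervals containing $[i,j]$,
\begin{equation}\label{eq:deficit}
\sum_I(\hat\mu^I-\hat\nu^I)(i,j)\ge-2.
\end{equation}
To see this, suppose that $s$ terms have $\hat\nu^I(i,j)>0$. They contribute at least $2s$. The others form at most $s+1$ runs, each contributing at least $-2$ by (ii).

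It remains to make up the accumulated deficit. For a tree interval $J$ with root path $I_0,\ldots,I_r=J$, choose $x\in J$ and put
\[
y(J)=\sum_{s\le r-2}(\hat\mu^{I_s}-\hat\nu^{I_s})(x,x).
\]
Replacing $(x,x)$ by any pair $i\le j$ in $J$ changes this sum by $O(1)$. This follows from (i), and because $J$ lies in one atom of each such $I_s$. By \eqref{eq:deficit}, the maximum $\bar y(J)$ of $y$ on the root path of $J$ is therefore $y(J)+O(1)$.

Let $\nu$ be $\sum_I\nu^I$, with additional weight $\bar y(J)-\bar y(\mathrm{parent}(J))\ge0$ on each non-root tree interval $J$. If $J=I_r$ is the smallest tree interval containing $[i,j]$, then
\[
\hat\nu(i,j)=\bar y(J)+\sum_{s\le r}\hat\nu^{I_s}(i,j)=\sum_{s\le r}\hat\mu^{I_s}(i,j)\pm O(E)=\hat\mu(i,j)\pm O(E).\qedhere
\]
\end{proof}

\subsection{Averaging in a common nest}

Let $\Sigma$ be a sphere with at least three holes, with one terminal on each boundary circle. Homotopies of walks in $\Sigma$ fix their endpoints.

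\begin{lemma}\label{lem:average}
Let $d$ be a metric on the terminals, and fix a curve $\gamma_{uv}$ in $\Sigma$ between each pair of them. Let $H'$ be a random graph embedded in $\Sigma$, with finitely many outcomes. Suppose that always $\dist_{H'}\ge d$ on terminals, and that $H'$ has a walk of length $L_{uv}$ homotopic to $\gamma_{uv}$. Then some planar graph $H$ has $d(u,v)\le\dist_H(u,v)\le\mathbb E[L_{uv}]$ for all terminals $u\ne v$.
\end{lemma}

The measure in the proof is the usual construction of a Liouville current \cite{Otal}; see \cite{MT} for a general theory for closed curves.

\begin{proof}
Add edges of length greater than $\max d$ to each outcome, subdividing at crossings, until every homotopy class of curves between terminals contains a walk. The hypotheses are preserved.

By Fuchsian uniformization, $\Sigma=(\mathbb D\cup\Omega)/\Gamma$. Here $\mathbb D$ is the open Klein disc, $\Gamma$ is a group of orientation-preserving projective maps of $\mathbb D$, and $\Omega$ is the complement of its limit set in the unit circle. The set $\Omega$ is open and dense in the circle, and $\Gamma$ acts freely and properly discontinuously on $\mathbb D\cup\Omega$.

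Let $\tilde T\subseteq\Omega$ be the set of lifts of terminals, and let $D$ be the expected distance on $\tilde T$ in the lift of $H'$. It is finite and $\Gamma$-invariant. It is also Monge, because paths in a disc with alternating endpoints meet and can be switched.

Let $C$ consist of the limit set and one point between each two consecutive points of $\tilde T$, chosen $\Gamma$-invariantly. The set $C$ is compact and disjoint from $\tilde T$. Its intersections $[a,a']$ with the clockwise arcs between points $a,a'\in\tilde T$ are compact and open in $C$, and form a base. For disjoint arcs, put
\[
\mu([a,a']\times[b,b'])=\tfrac12\big(D(a,b)+D(a',b')-D(a',b)-D(a,b')\big)\ge0.
\]
This is finitely additive by telescoping, and hence countably additive by compactness. So it extends to a unique, and therefore $\Gamma$-invariant, Borel measure on the oriented chords with endpoints in $C$.

For an oriented chord $\omega$, let $s_\omega(z)$ be $0$, $1/2$ or $1$ according as $z$ is to its left, on it, or to its right. Put $\rho(z,z')=\frac12\int|s_\omega(z)-s_\omega(z')|\,d\mu(\omega)$. Then $\rho$ is $\Gamma$-invariant, obeys the triangle inequality, and is additive along straight segments. It equals $D$ on $\tilde T$, since $\mu([a,b]\times[b,a])=D(a,b)$.

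Draw the straight chord between the endpoints of every lift of every $\gamma_{uv}$. By proper discontinuity, each chord meets finitely many others. Place vertices at all endpoints and intersections, and give each edge its $\rho$-length. The quotient by $\Gamma$ is a finite graph $H$ embedded in $\Sigma$, so it is planar. The chord for $\gamma_{uv}$ has length at most $\mathbb E[L_{uv}]$. Conversely, a $u$-$v$ walk of $H$ lifts to a walk between lifts $\tilde u,\tilde v$, so its length is at least $D(\tilde u,\tilde v)\ge d(u,v)$.
\end{proof}

\section{Constructing the Emulator: Proof of Theorem~\ref{thm:upper}}

In this section, implied constants may depend on $K$. Let $\Delta$ be a large integer, fixed below. Attach a pendant path of length $\Delta$ to a vertex of $G$, and another to its image in $P_0$. Let $r$ be the far end of the first path, and put $f(v)=\dist_G(r,v)$.

\subsection{Splitting at narrow branches}

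As in the approximation of graphs by trees \cite{CDNRV,Kerr}, we use distances from the root to stop errors from accumulating. A \emph{branch at level $j$} is a component of the subgraph induced by $\{f\ge j\}$. Its \emph{gate} is its set of vertices with $f=j$. It is \emph{narrow} iff its gate has diameter at most $\Delta$ in $G$.

The narrow branches form a tree under inclusion, with root $V(G)$. The \emph{core} of a narrow branch is the set of its vertices that lie in no child. It contains the gate. Vertices with $f<\Delta$ form singleton cores.

\begin{lemma}\label{lem:core}
There is $\Delta=O(\eps^{-1}\log\eps^{-1})$ with the following property. If $N$ is a subset of a core with pairwise distances at least $\Delta$, then some planar graph $H$ has $\dist_G\le\dist_H\le(1+\eps)\dist_G$ on $N$.
\end{lemma}

\subsubsection*{Proof of Theorem~\ref{thm:upper} using Lemma~\ref{lem:core}}

Choose a gate vertex $r_Y$ in each narrow branch $Y$. Every path leaving $Y$ passes through its gate. In particular, $0\le\dist_G(u,r_Y)-(f(u)-f(r_Y))\le\Delta$ for $u\in Y$.

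Apply the lemma to a maximal set $N$ in the core of $Y$. Attach each other core vertex to a nearest vertex of $N$, by a pendant edge whose length is their distance. Do the same with a copy of $r_{Y'}$ for each child $Y'$; this vertex has a neighbor in the core of $Y$. We obtain a planar graph $H_Y$ that is a $(1+\eps,O(\Delta))$-emulator on these vertices.

For a child $Y'$, put $h=f(r_{Y'})-f(r_Y)$. A shortest path of $H_Y$ from $r_Y$ to the copy of $r_{Y'}$ has length $L$ between $h$ and $(1+\eps)h+O(\Delta)$. Take its point at distance $\min\{L,(1+\eps)h\}$ from $r_Y$, subdividing an edge if necessary. This point is within $O(\Delta)$ of the copy. Identify it with the vertex $r_{Y'}$ of $H_{Y'}$. Doing this for all children gives a planar graph $H$.

Each step from $r_Y$ to $r_{Y'}$ now has length between $h$ and $(1+\eps)h$. By telescoping, for every $u\in Y$,
\[
f(u)-f(r_Y)\le\dist_H(u,r_Y)\le(1+\eps)(f(u)-f(r_Y))+O(\Delta).
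\]
Given $u,v$, let $Y$ be the smallest narrow branch containing both. Let $u^*=u$ if $u$ is in its core, and otherwise let $u^*=r_{Y'}$ for the child $Y'$ containing $u$. Define $v^*$ likewise. Split the $u$-$v$ distance into three terms at $u^*$ and $v^*$. The split is exact in $H$, and accurate to $O(\Delta)$ in $G$, because a shortest path passes through the gates. Comparing the terms gives
\[
\dist_G(u,v)-O(\Delta)\le\dist_H(u,v)\le(1+\eps)\dist_G(u,v)+O(\Delta).
\]
Finally, move each vertex of $G$ to the end of a pendant edge of length $O(\Delta)$, so that no distance is too short. \qed

\subsection{Proof of Lemma~\ref{lem:core}}

If $|N|\le3$, a complete graph suffices. So assume $|N|\ge4$, and hence $f\ge\Delta$ on $N$.

\paragraph{Drawing the graph.} For each $v\in V(G)$, attach to $\varphi(v)$ a new leaf, which we identify with $v$. Draw each edge $uv$ of $G$ as a shortest path $P_{uv}$ between these leaves. Let $P$ be the union of these paths, embedded in the sphere. Assign each vertex of $P$ outside $V(G)$ to an endpoint of a path $P_{uv}$ through it. Pulling back $\dist_G$ gives a pseudo-metric $d$ on $V(P)$.

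By quasi-planarity, there is an integer $\kappa=O(1)$ such that $|P_{uv}|\le\kappa$ and any two vertices of $P_{uv}$ are at $d$-distance at most $\kappa$. We take $\Delta$ to be a multiple of $400\kappa$, and put $g=\Delta/(100\kappa)$.

A \emph{track} is obtained from the drawing of a shortest path of $G$ by erasing loops in chronological order. Its vertices are within $\kappa$ of vertices that appear in order along that shortest path.

For a walk $W=(x_0,\ldots,x_s)$ of $P$, let $\cost(W)$ be the minimum of $\sum_id(z_{i-1},z_i)$ over sequences with $z_0=x_0$, $z_s=x_s$ and $d(z_i,x_i)\le\kappa$ for all $i$. The definition gives:
\begin{itemize}
\item[(C1)] $d(x_0,x_s)\le\cost(W)\le\kappa|W|$;
\item[(C2)] $\cost(WW')\le\cost(W)+\cost(W')\le\cost(WW')+2\kappa$;
\item[(C3)] if $W$ is a subpath of a track, then $\cost(W)\le d(x_0,x_s)+4\kappa$.
\end{itemize}

\paragraph{Slits.} For $u\in N$, the \emph{slit} $\sigma_u$ is the track of the first $\Delta/4$ edges of a shortest $u$-$r$ path. It stays within $\Delta/4+\kappa$ of $u$, so slits are disjoint.

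\begin{claim}\label{clm:girth}
If a cycle of $P$ has $\sigma_u$ and $\sigma_v$ strictly on opposite sides, it has at least $g$ edges.
\end{claim}
\begin{proof}
Suppose it is shorter. Let $z\in V(G)$ be assigned to one of its vertices, put $\rho=\kappa g=\Delta/100$, and let $B$ be the ball of radius $\rho$ around $z$ in $G$. A path of $G$ whose drawing meets the cycle must meet $B$. Put $j=f(z)+\rho+1$, so that $j-2\rho-1\le f<j$ on $B$.

By symmetry, $r$ is not on the open side containing $\sigma_u$. So the shortest path to $r$ from the far end of $\sigma_u$ meets $B$. It follows that $f(u)\ge j-2\rho-1+\Delta/4\ge j$.

The branch at level $j$ containing $u$ avoids $B$. So it lies on the same side as $u$, and does not contain $v$. A shortest path to $r$ from any of its gate vertices meets $B$, necessarily within $2\rho+1$ steps. Thus its gate has diameter at most $6\rho+2\le\Delta$. We have found a narrow branch containing $u$ but not $v$, although they lie in the same core.
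\end{proof}

Attach a new leaf $t_u$ to each $u\in N$ in $P$, and assign it to $u$. In the adjacent face, remove a small open disc with $t_u$ on its boundary. This gives a surface $\Sigma$ containing $P$, with terminals $t_u$. Let $Z_u$ be the set of edges that have an endpoint on $\sigma_u$ but do not belong to it.

\paragraph{Designated walks.} Fix distinct $u,v\in N$ and a track from $u$ to $v$. Follow the track, but on reaching a slit, follow the slit to the last vertex of the track on it. Adding the two leaf edges gives a walk $\gamma_{uv}$ from $t_u$ to $t_v$.

Suppose it uses $s$ slits. For each such slit $\sigma_x$, the underlying shortest path passes within $\Delta/3$ of $x$. Hence $s\le1+3d(u,v)/\Delta\le4d(u,v)/\Delta$. The walk consists of $O(s)$ subpaths of tracks, whose endpoints appear in order on the original track. By (C2) and (C3),
\[
\cost(\gamma_{uv})\le d(u,v)+O(s).
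\]
Moreover, $|\gamma_{uv}|=O(d(u,v))$, and $\gamma_{uv}$ traverses edges of $\bigcup_xZ_x$ at most $2s$ times.

\paragraph{The random cut.} In the planar dual, each $Z_u$ is a connected set of edges; contract it to a terminal. A minimal dual cut separating two terminals is a cycle of $P$ that avoids all slits and separates two of them. By Claim~\ref{clm:girth} it has at least $g$ edges, so (T2) applies. (A similar use of duality to find thin trees appears in \cite{OS}.) Let $Z_0$ be the union of the random tree and all sets $Z_u$. It is connected in the dual.

Apply (T3) to $P-Z_0$, and let $Z_1$ be $Z_0$ together with the edges between clusters. Let $Z$ be the dual component of $Z_1$ that contains $Z_0$. Each edge outside $\bigcup_xZ_x$ lies in $Z$ with probability $O(1/\Delta)$. So the number $M_{uv}$ of traversals of $Z$-edges by $\gamma_{uv}$ has expectation $O(d(u,v)/\Delta)$.

Let $J$ be a component of $P-Z$ other than a leaf $t_u$. Since $Z$ is connected in the dual and contains the leaf edges, all edges of $Z$ and all holes lie in one face of $J$, which we call outer. Every other component is incident to $Z$, so it also lies in this face. Filling the other faces and thickening, we enclose the components $J$ in disjoint closed discs in $\Sigma$. Each endpoint in $J$ of a $Z$-edge gives a \emph{port}, where that edge leaves the disc.

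\begin{claim}\label{clm:cluster}
The endpoints in $J$ of the edges of $Z$ lie in a single cluster, which is contained in $J$.
\end{claim}
\begin{proof}
Let $e$ be an edge on the outer face of $J$, and let $F$ be the face of $P$ on that side of $e$. The boundary of $F$ contains an edge of $Z$, since otherwise $F$ would be the whole outer face of $J$. So $e\in Z_1$ would imply $e\in Z$, which is false. Thus the boundary of the outer face is a connected subgraph avoiding $Z_1$, and lies in one cluster. That cluster is connected in $P-Z$.
\end{proof}

\paragraph{Replacing the discs.} For two ports of $J$, let $D_J$ be the least cost of a walk in $J$ between the corresponding endpoints. By (C1), (C2) and Claim~\ref{clm:cluster}, $D_J$ is a pseudo-metric with $d\le D_J\le\kappa g\le\Delta$. Walks between alternating pairs of ports share a vertex. Switching them there and using (C2) shows that $D_J$ is $4\kappa$-Monge.

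By Lemma~\ref{lem:repair} and (T1), we can replace the contents of the disc by a graph whose port distances lie between $D_J$ and $D_J+O(\log\Delta)$. Do this for every $J$, and give length $\kappa$ to the part of each $Z$-edge outside the discs. The resulting random graph $H'$ is embedded in $\Sigma$. By the triangle inequality for $d$, it satisfies $\dist_{H'}(t_u,t_v)\ge d(u,v)$.

Replace each passage of $\gamma_{uv}$ through a disc by a shortest path between the same ports in that disc. The homotopy class is unchanged. By (C2), the new walk has length $L_{uv}\le\cost(\gamma_{uv})+O(M_{uv}\log\Delta)$. Therefore
\[
\mathbb E[L_{uv}]\le\big(1+O(\Delta^{-1}\log\Delta)\big)\,d(u,v)\le(1+\eps)\,d(u,v)
\]
for a suitable $\Delta=O(\eps^{-1}\log\eps^{-1})$. Lemma~\ref{lem:average} now gives the required graph, with $t_u$ representing $u$. \qed

\end{document}
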